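\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Exp}{\mathrm{Exp}_\sigma}
\newcommand{\Log}{\mathrm{Log}_\sigma}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ol}[1]{\overline{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[$\sigma$-moments via Gaussian averaging]{Random matrix $\sigma$-moments via Gaussian averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Howe's formulas for the $\sigma$-moment generating functions of Haar random orthogonal, symplectic, unitary, and permutation matrices. The original proof quotes the first fundamental theorem of invariant theory for each of the three classical groups. We replace all three by one observation: by Gram--Schmidt, averaging over a Gaussian matrix cannot annihilate a nonzero invariant polynomial. No result from invariant theory, character formula, or eigenvalue density is assumed. As a complement, we derive Howe's two theorems on zeroes of $L$-functions directly from Euler products, correcting an error term for cubic characters.
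\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this work is to give an elementary proof of Howe's description \cite[Theorem A]{Howe} of the eigenvalue distributions of the compact classical groups and the symmetric groups (Theorem \ref{main.matrices} below). The proof uses only linear algebra and the moment generating function of a Gaussian. We also give short derivations of the two arithmetic theorems that accompany this description (Theorems \ref{main.characters} and \ref{main.hypersurfaces}).

Theorem \ref{main.matrices} contains the trace moment formulas of Diaconis and Shahshahani \cite{DS}, and the known routes to it each rest on a substantial theory. Howe, like Stolz \cite{Stolz} in the case of traces, quotes Weyl's first fundamental theorem \cite{Weyl} for each classical group. Baik and Rains \cite[\S5]{BR} express the same integrals as sums of Schur functions by representation theory, after which the identities of Cauchy and Littlewood give the products; see also \cite{BG}. One can instead begin with the Weyl integration formula and evaluate determinants or Pfaffians, with separate cases for the parity and the components of the orthogonal group \cite[\S\S2, 6]{BR}. We need none of these inputs.

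\subsection{Random matrices}\label{ss.intro-matrices}
Let $h_k$ and $e_k$ be the complete and elementary symmetric functions in $t_1,t_2,\ldots$. For a partition $\tau$, put $h_\tau=\prod_i h_{\tau_i}$, let $m_\tau$ be the monomial symmetric function, and write $|\tau|$ and $\|\tau\|$ for the sum and the number of the nonzero parts. If $\varphi$ is a sum of distinct non-constant monomials $u$, its plethystic exponential is $\Exp(\varphi)=\prod_u(1-u)^{-1}$.

Let $g$ be Haar distributed in a compact group $G\subseteq U(n)$, and let $X$ be its multiset of eigenvalues. The \emph{$\Lambda$-distribution} of $X$ is the functional $\varphi\mapsto\E[\varphi(X)]$ on symmetric functions. It is recorded by the \emph{$\sigma$-moment generating function}
\[
\E[\Exp(Xh_1)]=\sum_\tau\E[h_\tau(X)]\,m_\tau=\E\Big[\prod_i\det(1-t_ig)^{-1}\Big].
\]
With a second set of variables $\ol t_j$, there is also the joint version
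\begin{equation}\label{eq.joint}
\E[\Exp(Xh_1+\ol X\,\ol h_1)]=\E\Big[\prod_i\det(1-t_ig)^{-1}\prod_j\det(1-\ol t_j\ol g)^{-1}\Big].
\end{equation}
For $n$ even, let $J$ be block diagonal with $n/2$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $\Sp(n)=\{g\in U(n):g^\T Jg=J\}$. Let $\Sigma_n$ be the group of permutation matrices.

\begin{maintheorem}[{\cite[Theorem A]{Howe}}]\label{main.matrices}
Let $n\geq1$.
\begin{enumerate}
\item If $G=O(n)$ then, up to terms $m_\tau$ with $\|\tau\|>n$,
\[ \E[\Exp(Xh_1)]\equiv\Exp(h_2)=\prod_{i\leq j}(1-t_it_j)^{-1}. \]
\item If $n$ is even and $G=\Sp(n)$ then, up to terms $m_\tau$ with $\|\tau\|>n+1$,
\[ \E[\Exp(Xh_1)]\equiv\Exp(e_2)=\prod_{i<j}(1-t_it_j)^{-1}. \]
\item If $G=\Sigma_n$ then, up to terms $m_\tau$ with $|\tau|>n$,
\[ \E[\Exp(Xh_1)]\equiv\Exp(h_1+h_2+\cdots)=\prod_{\textup{monomials }u\neq1}(1-u)^{-1}. \]
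\item If $G=U(n)$ then, up to terms $m_\tau\ol m_\rho$ with both $\|\tau\|>n$ and $\|\rho\|>n$,
\[ \E[\Exp(Xh_1+\ol X\,\ol h_1)]\equiv\Exp(h_1\ol h_1)=\prod_{i,j}(1-t_i\ol t_j)^{-1}. \]
\end{enumerate}
Hence, as $n\to\infty$, the $\Lambda$-distributions (joint, in the last case) converge to those recorded by the right-hand sides.
\end{maintheorem}

The ranges in (2) and (4) are slightly larger than in \cite{Howe}. This costs nothing, and the larger ranges also follow from \cite[\S5]{BR}.

Here is the idea for $O(n)$. The coefficients on the left count invariant polynomials $f(x_1,\ldots,x_r)$ in $r$ vectors, and those on the right count monomials in the inner products $x_i^\T x_j$. The whole difficulty is to show that there are not too many invariants. Let $Z$ be a matrix of independent standard Gaussians, and consider
\[ f\longmapsto\E[f(Zx_1,\ldots,Zx_r)]. \]
The result is a polynomial in the inner products, since Gaussian moments are polynomials in the covariances. On the other hand, for invariant $f$, Gram--Schmidt lets us replace $Z$ by a triangular matrix with positive diagonal, so an extreme monomial of $f$ survives the averaging. Thus the invariants inject into the polynomials in the inner products.

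\begin{remark}
The reduction to counting invariants is Molien's formula. It is used in the same way in \cite{Howe} (see also \cite{Bertucci+}), and our count for $\Sigma_n$ is the one given there. Our contribution is the Gaussian argument, which recovers Weyl's theorem in a few lines (Proposition \ref{prop.invariants}). The closest work we know consists of the proofs of that theorem by Dahlqvist \cite{Dahlqvist}, using stochastic calculus on the group, and by Mendes and Radeschi \cite{MR}, using their theory of Laplacian algebras. In \cite{MVV} the Gaussian moment formula is deduced from Weyl's theorem, which is the reverse of our direction. The triangular factorization of a Gaussian matrix goes back to Bartlett \cite{Bartlett} and is the usual way of sampling Haar measure \cite{Mezzadri}, but we have not seen it put to the present use.
\end{remark}

\subsection{Zeroes of $L$-functions}\label{ss.intro-L}
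We first write out the notation of \cite{Howe} in coordinates. Let $W=\prod_{\nu\geq1}\C$, with componentwise operations and limits. Put $[z]=(z^\nu)_\nu$ for $z\in\C$, and $[Y]=(\#Y(\F_{q^\nu}))_\nu$ for a variety $Y/\F_q$. We always write $Q=q^\nu$. A power series $\Psi$ over $W$ is a sequence of complex power series $\Psi_\nu$; a series over $\mathbb Z$ is viewed as a constant sequence. If $\Psi$ has no constant term, then
\begin{equation}\label{eq.exp}
\Exp(\Psi)_\nu=\exp\Big(\sum_{k\geq1}\frac{\Psi_{\nu k}(t^k)}{k}\Big),
\end{equation}
where $t^k$ indicates that every variable is raised to the $k$th power. This extends the definition in \S\ref{ss.intro-matrices}. Solving for $\Psi$ degree by degree gives the inverse map $\Log$, and one sets $\Phi^w=\Exp(w\,\Log\Phi)$ for $w\in W$. Estimates for series are coefficientwise, as $\nu\to\infty$. We write $\Phi\equiv\Phi'\bmod[q^{-a}]$ if $\Phi_\nu-\Phi'_\nu=O(Q^{-a})$; this is the congruence modulo $[q^{-a}]\Lambda^\wedge_{W(\C)^{\mathrm{bdd}}}$ of \cite{Howe}.

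In each family $U_d$ below, a point of $U_d(\F_Q)$ determines an $L$-function over $\F_Q$ and a multiset $X_d$ of complex numbers. The $\nu$th component of $\E[\Exp(X_dh_1)]$ is the average over $U_d(\F_Q)$ of
\begin{equation}\label{eq.integrand}
\prod_i\prod_{z\in X_d}(1-zt_i)^{-1},
\end{equation}
and similarly for the joint version. (In \cite{Howe} the multiset is formed over the field of definition $\kappa$ of the point, and its elements are then raised to the power $[\F_Q:\kappa]$. This is the same, since extending constants raises Frobenius to that power.) For a closed point $P$ of a variety over $\F_Q$, put $N_P=Q^{\deg P}$.

\subsubsection{Characters}
Let $\ell$ be a prime dividing $q-1$, and let $\chi$ be a non-trivial complex character of the $\ell$th roots of unity in $\F_q$, extended by $\chi(0)=0$. For $\ell\nmid d$, let $U_d$ be the family of monic $\ell$th-power-free polynomials of degree $d$. For $f\in U_d(\F_Q)$, the Kummer character $\chi_f(P)=\chi(f(P)^{(N_P-1)/\ell})$ has $L$-function
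\[ \mathcal L(\chi_f,T)=\prod_{P\in|\mathbb A^1_{\F_Q}|}(1-\chi_f(P)T^{\deg P})^{-1}. \]
By the Riemann hypothesis for curves, $\mathcal L(\chi_f,Q^{-1/2}T)$ is a polynomial whose zeroes lie on the unit circle. Let $X_d$ be the multiset of these zeroes.

\begin{maintheorem}[{cf.\ \cite[Theorem B]{Howe}}]\label{main.characters}
Put $c=[q^{\ell-1}]/(1+[q]+\cdots+[q^{\ell-1}])$, and let $d\to\infty$ with $\ell\nmid d$. If $\ell=2$, then
\[ \E[\Exp(X_dh_1)]\longrightarrow\Big(1+c\sum_{k\geq1}[q^{-k}]e_{2k}\Big)^{[q]}\equiv\Exp(e_2)\mod[q^{-1}]. \]
If $\ell>2$, then
\[ \E[\Exp(X_dh_1+\ol X_d\ol h_1)]\longrightarrow\Big(1+c\sum_{\substack{j,k\geq0,\ j+k>0\\ j\equiv k\bmod\ell}}(-1)^{j+k}[q^{-\frac{j+k}{2}}]e_j\ol e_k\Big)^{[q]}. \]
This limit is congruent to $\Exp(h_1\ol h_1)$ modulo $[q^{-1}]$ if $\ell\geq5$, and modulo $[q^{-1/2}]$ if $\ell=3$.
\end{maintheorem}

The modulus $[q^{-1}]$ is asserted in \cite{Howe} for $\ell=3$ as well, but it fails in that case; see Remark \ref{rem.cubic}.

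\subsubsection{Hypersurface sections}
Let $Y\subseteq\mathbb P^m_{\F_q}$ be smooth, closed, and irreducible of dimension $n+1$. Let $[H^i(Y)]\in W$ be the sequence of traces of the powers of Frobenius on the $i$th \'etale cohomology of $Y_{\ol\F_q}$. Let $U_d$ be the family of degree $d$ forms $F$ whose zero locus meets $Y$ transversely, in a section $Y_F$. For $F\in U_d(\F_Q)$, let $X_d$ consist of the eigenvalues of Frobenius on the vanishing cohomology $H^n(Y_F)/H^n(Y)$, divided by $Q^{n/2}$.

\begin{maintheorem}[{\cite[Theorem C]{Howe}}]\label{main.hypersurfaces}
Put $\epsilon=(-1)^n$, let $f_k=h_k$ for $n$ even and $f_k=e_k$ for $n$ odd, and put $p=([q]^{n+1}-1)/([q]^{n+2}-1)$ and
\[ \mu=-[q^{-n/2}][H^n(Y)]-\epsilon\sum_{i=0}^{n-1}(-1)^i\big([q^{-n/2}]+[q^{n/2-i}]\big)[H^i(Y)]. \]
Then, as $d\to\infty$,
\[ \E[\Exp(X_dh_1)]\longrightarrow\Big(1+p\sum_{k\geq1}\epsilon^k[q^{-kn/2}]f_k\Big)^{[Y]}\Exp(\mu h_1). \]
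For $Y$ geometrically irreducible, the limit is congruent to $\Exp(\varphi)$ modulo $[q^{-1/2}]$, where $\varphi=f_2$ if $n>0$ and $\varphi=h_2+h_3+\cdots$ if $n=0$.
\end{maintheorem}

Geometric irreducibility is also used, implicitly, for this congruence in \cite{Howe}.

\begin{remark}
For Theorems \ref{main.characters} and \ref{main.hypersurfaces} the simplification is more modest. The mechanism, asymptotic independence of Euler factors, is that of \cite{Howe} and its sequel \cite{BH}. We dispense with $\lambda$-probability spaces and integration on $\mathbb Z$-sets, and for Theorem \ref{main.characters} we replace Poonen's sieve by the Chinese remainder theorem. For Theorem \ref{main.hypersurfaces} we quote Poonen's Bertini theorem and the standard theorems on \'etale cohomology, as \cite{Howe} does.
\end{remark}

\subsection{Organization}
Section \ref{s.matrices} contains the entire proof of Theorem \ref{main.matrices}. Section \ref{s.L}, which is independent of it, proves Theorems \ref{main.characters} and \ref{main.hypersurfaces}.

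\section{Random matrices}\label{s.matrices}

We express the $\sigma$-moments as dimensions in \S\ref{ss.setup} and prove Theorem \ref{main.matrices} in \S\ref{ss.proof}, postponing the Gaussian argument to \S\ref{ss.gaussian}.

\subsection{Setup}\label{ss.setup}
Fix $r,s\geq0$, with $s=0$ unless $G=U(n)$. Let $\mathcal P$ be the ring of complex polynomials in the coordinates of a tuple $v=(x_1,\ldots,x_r,y_1,\ldots,y_s)$ of vectors in $\C^n$. An $n\times n$ matrix $M$ acts on such tuples by
\[ Mv=(Mx_1,\ldots,Mx_r,\ol My_1,\ldots,\ol My_s). \]
Give the coordinates of $x_i$ weight $t_i$ and those of $y_j$ weight $\ol t_j$, and extend multiplicatively to monomials. Let $\mathcal P_w$ be the finite-dimensional space of polynomials of weight $w$.

Diagonalizing $g\in G$ shows that the trace of $f(v)\mapsto f(gv)$ on $\mathcal P_w$ is the coefficient of $w$ in $\prod_i\det(1-t_ig)^{-1}\prod_j\det(1-\ol t_j\ol g)^{-1}$. The Haar average of these operators is a projection onto the invariants $\mathcal P_w^G$. Taking traces,
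\begin{equation}\label{eq.molien}
\text{the coefficient of $w$ in \eqref{eq.joint} is }\dim\mathcal P_w^G.
\end{equation}

For $G=O(n)$, $\Sp(n)$, and $U(n)$ respectively, we call the invariants
\[ x_i^\T x_j\ \ (i\leq j),\qquad x_i^\T Jx_j\ \ (i<j),\qquad x_i^\T y_j \]
the \emph{pairings}. Their weights are $t_it_j$, $t_it_j$, and $t_i\ol t_j$.

\subsection{The moment generating functions}\label{ss.proof}

\begin{proof}[Proof of Theorem \ref{main.matrices}]
Take $r=n$ in case (1), $r=n+1$ in case (2), and any $r,s$ with $\min(r,s)\leq n$ in case (4). Then the pairings can be given arbitrary values. Indeed, by the normal forms for symmetric and alternating bilinear forms, every complex symmetric $n\times n$ matrix is $x^\T x$ for an $n\times n$ matrix $x$, and every alternating matrix of the odd size $n+1$, having rank at most $n$, is $x^\T Jx$ for an $n\times(n+1)$ matrix $x$. In case (4), let the shorter list of vectors consist of distinct standard basis vectors.

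The pairings are therefore algebraically independent. They generate $\mathcal P^G$ by Proposition \ref{prop.invariants} below, so
\[ \sum_w(\dim\mathcal P^G_w)\,w=\prod_{\text{pairings }\pi}\frac1{1-\operatorname{weight}(\pi)}. \]
By \eqref{eq.molien}, the two sides in the theorem agree on all monomials in $t_1,\ldots,t_r$ and $\ol t_1,\ldots,\ol t_s$. They thus have the same coefficient of $m_\tau\ol m_\rho$ whenever $\|\tau\|\leq r$ and $\|\rho\|\leq s$. This gives (1), (2), and (4).

In case (3), let $r$ be arbitrary. Grouping variables by their coordinate index identifies the monomials of $\mathcal P_w$ with the $n$-tuples of monomials in the $t_i$ having product $w$, and $\Sigma_n$ permutes the $n$ entries. So $\dim\mathcal P_w^G$, the number of orbits, counts the multisets of at most $n$ non-constant monomials with product $w$. When $\deg w\leq n$ the restriction ``at most $n$'' is automatic, and the count is the coefficient of $w$ in $\prod_{u\neq1}(1-u)^{-1}$.

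In every case each coefficient is eventually constant in $n$. Since the $h_\tau$ span the symmetric functions, the convergence follows.
\end{proof}

\subsection{Computation of invariants by Gaussian averaging}\label{ss.gaussian}

\begin{proposition}\label{prop.invariants}
For $G=O(n)$, $\Sp(n)$, or $U(n)$, the pairings generate $\mathcal P^G$.
\end{proposition}

\begin{proof}
Let $Z$ be the $n\times n$ matrix with independent standard real Gaussian entries if $G=O(n)$, and with independent standard complex Gaussian entries if $G=U(n)$. If $G=\Sp(n)$, let $Z$ consist of $2\times2$ blocks $\left(\begin{smallmatrix}\alpha&\beta\\-\ol\beta&\ol\alpha\end{smallmatrix}\right)$, all the $\alpha$'s and $\beta$'s being independent standard complex Gaussians. Define
\[ (\Gamma f)(v)=\E[f(Zv)]. \]
This linear map preserves each $\mathcal P_w$. Let $\mathcal A\subseteq\mathcal P^G$ be the algebra generated by the pairings. We will show that $\Gamma$ takes values in $\mathcal A$ and is injective on $\mathcal P^G$. Then $\dim\mathcal P_w^G\leq\dim(\mathcal A\cap\mathcal P_w)$ for every $w$, and so $\mathcal A=\mathcal P^G$.

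\emph{The values lie in $\mathcal A$.} In the orthogonal, symplectic, and unitary cases respectively,
\[ \E[Z_{ab}Z_{cd}]=\delta_{ac}\delta_{bd},\qquad\E[Z_{ab}Z_{cd}]=J_{ac}J_{bd},\qquad\E[Z_{ab}\ol Z_{cd}]=\delta_{ac}\delta_{bd}, \]
and in the last case $\E[Z_{ab}Z_{cd}]=0$. So if $\xi_1,\xi_2,\ldots$ are the coordinates of $Zv$, then each $\E[\xi_j\xi_k]$ is, as a function of $v$, zero or $\pm$ a pairing. The $\xi_j$ are complex linear combinations of independent centered real Gaussians, so
\[ \E\Big[\exp\sum_jz_j\xi_j\Big]=\exp\Big(\tfrac12\sum_{j,k}z_jz_k\,\E[\xi_j\xi_k]\Big). \]
Comparing Taylor coefficients in $z$ shows that $\Gamma$ sends every monomial into $\mathcal A$.

\emph{Injectivity.} Almost surely $Z$ is invertible, and Gram--Schmidt applied to its columns gives
\[ Z=gR,\qquad g\in G,\quad R\text{ upper triangular with positive diagonal}. \]
(For $\Sp(n)$, regard the blocks as quaternions and apply Gram--Schmidt over $\mathbb H$. The diagonal blocks of $R$ are then positive scalars, and $g$ is unitary with $Jg=\ol gJ$, so that $g^\T Jg=J$.)

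Say that the $a$th coordinate of any $x_i$ or $y_j$ has \emph{height} $a$, and that the height of a monomial is the sum of the heights of its factors. Since $(Rx)_a=R_{aa}x_a+\sum_{b>a}R_{ab}x_b$, and likewise for $\ol R$, every monomial $u$ satisfies
\[ u(Rv)=c_u(R)\,u(v)+(\text{terms of greater height}),\qquad c_u(R)>0. \]
Let $f\neq0$ be invariant, and let $u$ be a monomial of least height in $f$, say with coefficient $1$. The coefficient of $u$ in $f(Zv)=f(Rv)$ is $c_u(R)$. It is integrable, being a polynomial in the entries of $Z$ and $\ol Z$, and it is almost surely positive. Hence $u$ has a positive coefficient in $\Gamma f$, and $\Gamma f\neq0$.
\end{proof}

This completes the proof of Theorem \ref{main.matrices}.

\section{$L$-functions}\label{s.L}

After two consequences of \eqref{eq.exp} in \S\ref{ss.euler}, we prove Theorem \ref{main.characters} in \S\ref{ss.characters} and Theorem \ref{main.hypersurfaces} in \S\ref{ss.hypersurfaces}. The two lemmas are condensed forms of results in \cite[\S\S5, 6, 9]{Howe}.

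\subsection{Euler products}\label{ss.euler}
Let $\Phi$ be a series over $W$ with constant term $1$.

\begin{lemma}\label{lem.euler}
Fix $\nu$ and a variety $Y/\F_q$. For each $d$ and each closed point $P$ of $Y_{\F_Q}$, let $A_{P,d}$ be a random complex series with constant term $1$, taking values in a finite set that depends only on $P$. Suppose that, as $d\to\infty$, any finitely many of them converge jointly in law to independent series, and that $\E[A_{P,d}]\to\Phi_{\nu\deg P}$. Then
\[ \E\Big[\prod_PA_{P,d}(t^{\deg P})\Big]\longrightarrow\prod_P\Phi_{\nu\deg P}(t^{\deg P})=(\Phi^{[Y]})_\nu. \]
\end{lemma}

\begin{proof}
A coefficient of degree $D$ involves only the finitely many $P$ with $\deg P\leq D$, which gives the limit. With $\Psi=\Log\Phi$, the logarithm of the limit is
\[ \sum_P\sum_{j\geq1}\frac{\Psi_{\nu j\deg P}(t^{j\deg P})}{j}=\sum_{k\geq1}\Big(\sum_{\deg P\mid k}\deg P\Big)\frac{\Psi_{\nu k}(t^k)}{k}. \]
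The inner sum on the right is $\#Y(\F_{Q^k})=[Y]_{\nu k}$, so \eqref{eq.exp} gives the equality.
\end{proof}

\begin{lemma}\label{lem.estimates}
Let $a>0$.
\begin{enumerate}
\item If $\Phi_\nu=1+O(Q^{-a})$, then $(\Log\Phi)_\nu=\Phi_\nu-1+O(Q^{-2a})$.
\item Let $\Psi$ and $\varphi$ be series without constant term, over $W$ and $\mathbb Z$ respectively. If $\Psi\equiv\varphi\bmod[q^{-a}]$, then $\Exp\Psi\equiv\Exp\varphi\bmod[q^{-a}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Psi=\Log\Phi$ we have $\Psi_\nu=\log\Phi_\nu-\sum_{k\geq2}\Psi_{\nu k}(t^k)/k$. Induction on the degree gives $\Psi_\nu=O(Q^{-a})$, so the sum is $O(Q^{-2a})$, and (1) follows. For (2), each coefficient of \eqref{eq.exp} is a fixed polynomial in finitely many coefficients of $\Psi_\nu,\Psi_{2\nu},\ldots$.
\end{proof}

\subsection{Characters}\label{ss.characters}
The independence of character values used here is well known (cf.\ \cite{KR,BDFL}); we include the classical sieve argument.

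\begin{proof}[Proof of Theorem \ref{main.characters}]
Fix $Q$ and $D$, and let $f$ be uniform among all monic polynomials of degree $d$ over $\F_Q$. For large $d$, the residues $f\bmod P^\ell$ with $\deg P\leq D$ are independent and uniform. The event $B$ that none of them vanishes has probability at least $\prod_P(1-N_P^{-\ell})=1-Q^{1-\ell}\geq\frac12$. It contains $U_d(\F_Q)$, and the difference has probability at most $\sum_{\deg P>D}N_P^{-\ell}\leq Q^{-D}$. Conditioning on $U_d(\F_Q)$ instead of $B$ thus changes probabilities by at most $2Q^{-D}$.

Letting $d\to\infty$ and then $D\to\infty$, we see that on $U_d(\F_Q)$ the residues $f\bmod P^\ell$ become independent and uniform among the nonzero residues. So the values $\chi_f(P)$ become independent. In the limit each is nonzero with probability
\[ (N_P^\ell-N_P^{\ell-1})/(N_P^\ell-1)=c_{\nu\deg P}, \]
and is then a uniform $\ell$th root of unity.

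Since $X_d$ lies on the unit circle, $\prod_{z\in X_d}(1-zT)=\mathcal L(\ol\chi_f,Q^{-1/2}T)$. The joint version of \eqref{eq.integrand} is therefore $\prod_PA_{P,d}(t^{\deg P})$, where, with $\zeta=\chi_f(P)$,
\begin{align*}
A_{P,d}&=\prod_i(1-\ol\zeta N_P^{-1/2}t_i)(1-\zeta N_P^{-1/2}\ol t_i)\\
&=\sum_{j,k\geq0}(-N_P^{-1/2})^{j+k}\,\ol\zeta^{\,j}\zeta^k\,e_j\ol e_k.
\end{align*}
For $j+k>0$, the mean of $\ol\zeta^{\,j}\zeta^k$ tends to $c_{\nu\deg P}$ if $j\equiv k\bmod\ell$, and to $0$ otherwise. Lemma \ref{lem.euler} with $Y=\mathbb A^1$ gives the stated limits $\Phi^{[q]}$; for $\ell=2$ we set all $\ol t_i=0$.

Put $\varphi=e_2$ if $\ell=2$ and $\varphi=h_1\ol h_1$ otherwise. Put $a=\frac12$ if $\ell=3$ and $a=1$ otherwise. Since $c_\nu=1+O(Q^{-1})$, we have $\Phi_\nu=1+Q^{-1}\varphi+O(Q^{-1-a})$. Lemma \ref{lem.estimates} gives $[q]\Log\Phi\equiv\varphi$, and then $\Phi^{[q]}\equiv\Exp\varphi$, modulo $[q^{-a}]$.
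\end{proof}

\begin{remark}\label{rem.cubic}
Let $\ell=3$. In the Euler product of Lemma \ref{lem.euler}, the monomial $t_1t_2t_3$ arises only from the term $e_3$ at one of the $Q$ rational points. Its coefficient is therefore $-c_\nu Q^{-1/2}$, whereas its coefficient in $\Exp(h_1\ol h_1)$ is $0$. So the exponent $\frac12$ cannot be improved.
\end{remark}

\subsection{Hypersurface sections}\label{ss.hypersurfaces}
We use the following published results.

First, let $S$ be a finite set of closed points of $Y_{\F_Q}$, and fix for each $P\in S$ the first coordinate $x_P$ not vanishing at $P$. Prescribe a class in $\mathcal O_{Y,P}/\mathfrak m_P^2$ for each $P\in S$. By \cite[Theorem 1.2]{Poonen}, the proportion of degree $d$ forms $F$ that are transverse to $Y\smallsetminus S$, and for which each $F/x_P^d$ has the prescribed class, tends to the positive number $\zeta_{Y\smallsetminus S}(n+2)^{-1}\prod_{P\in S}N_P^{-n-2}$.

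Second, let $V/\F_q$ be smooth and projective of pure dimension $e$, and let $b_i=[H^i(V)]_\nu$. The trace formula, the Weil bound, and hard Lefschetz give
\begin{equation}\label{eq.weil}
\#V(\F_Q)=\sum_i(-1)^ib_i,\qquad b_i=O(Q^{i/2}),\qquad b_{2e-i}=Q^{e-i}b_i.
\end{equation}
By weak Lefschetz, $H^i(Y)\to H^i(Y_F)$ is bijective for $i<n$ and injective for $i=n$. See \cite{Deligne} for these facts.

\begin{proof}[Proof of Theorem \ref{main.hypersurfaces}]
Let $F\in U_d(\F_Q)$. Applying \eqref{eq.weil} to $Y_F$ over $\F_{Q^k}$, together with weak Lefschetz, gives
\[ \sum_{z\in X_d}z^k=\epsilon\,Q^{-kn/2}\,\#Y_F(\F_{Q^k})+\mu_{\nu k}. \]
Comparing logarithms, \eqref{eq.integrand} equals $\Exp(\mu h_1)_\nu\prod_PA_{P,d}(t^{\deg P})$. Here $P$ runs over the closed points of $Y_{\F_Q}$, we put $A_{P,d}=1$ if $F(P)\neq0$, and
\[ A_{P,d}=\prod_i(1-N_P^{-n/2}t_i)^{-\epsilon}=\sum_{k\geq0}\epsilon^kN_P^{-kn/2}f_k\qquad\text{if }F(P)=0. \]
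Transversality at $P$ means that the class of $F/x_P^d$ in $\mathcal O_{Y,P}/\mathfrak m_P^2$ is nonzero. By Poonen's theorem, on $U_d(\F_Q)$ these classes become independent and uniform among the $N_P^{n+2}-1$ nonzero ones. Of these, $N_P^{n+1}-1$ vanish at $P$. So the probability that $F(P)=0$ tends to $p_{\nu\deg P}$, and Lemma \ref{lem.euler} gives the stated limit $\Phi^{[Y]}\Exp(\mu h_1)$.

Now let $Y$ be geometrically irreducible, so that $\#Y(\F_Q)=Q^{n+1}+O(Q^{n+1/2})$. Since $p_\nu=Q^{-1}+O(Q^{-n-2})$, Lemma \ref{lem.estimates}(1) with $a=1+n/2$ gives, for every $n\geq0$,
\[ (\Log\Phi)_\nu=\epsilon\,Q^{-1-n/2}h_1+Q^{-1-n}\varphi+O(Q^{-n-3/2}). \]
Therefore
\[ ([Y]\Log\Phi+\mu h_1)_\nu=\varphi+\big(\epsilon\,Q^{-1-n/2}\#Y(\F_Q)+\mu_\nu\big)h_1+O(Q^{-1/2}). \]
By \eqref{eq.weil} for $Y$, both $\epsilon\,Q^{-1-n/2}\#Y(\F_Q)$ and $-\mu_\nu$ are equal to
\[ \epsilon\sum_{i=0}^n(-1)^iQ^{n/2-i}[H^i(Y)]_\nu+O(Q^{-1/2}). \]
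Hence $[Y]\Log\Phi+\mu h_1\equiv\varphi\bmod[q^{-1/2}]$, and Lemma \ref{lem.estimates}(2) gives the congruence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} J. Baik and E. M. Rains, \emph{Algebraic aspects of increasing subsequences}, Duke Math. J. 109 (2001), 1--65.

\bibitem{Bartlett} M. S. Bartlett, \emph{On the theory of statistical regression}, Proc. Roy. Soc. Edinburgh 53 (1933), 260--283.

\bibitem{BH} M. Bertucci and S. Howe, \emph{Equidistribution and arithmetic $\Lambda$-distributions}, arXiv:2505.24748.

\bibitem{Bertucci+} M. Bertucci, S. Van Blarcom, B. Glancy, S. Howe, T. Madden, B. Miller, S. Pal, G. Papagrigoriou, N. Raikman, and T. Tran, \emph{Matrix group $\Lambda$-distributions}, arXiv:2608.16796.

\bibitem{BDFL} A. Bucur, C. David, B. Feigon, and M. Lal\'in, \emph{Statistics for traces of cyclic trigonal curves over finite fields}, Int. Math. Res. Not. (2010), 932--967.

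\bibitem{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. 265 (2006), 227--274.

\bibitem{Dahlqvist} A. Dahlqvist, \emph{Integration formulas for Brownian motion on classical compact Lie groups}, arXiv:1212.5107.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. I, II}, Publ. Math. IH\'ES 43 (1974), 273--307, and 52 (1980), 137--252.

\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. 31A (1994), 49--62.

\bibitem{Howe} S. Howe, \emph{Random matrix statistics and zeroes of $L$-functions via probability in $\lambda$-rings}, arXiv:2412.19295.

\bibitem{KR} P. Kurlberg and Z. Rudnick, \emph{The fluctuations in the number of points on a hyperelliptic curve over a finite field}, J. Number Theory 129 (2009), 580--587.

\bibitem{MR} R. A. E. Mendes and M. Radeschi, \emph{Maximality of Laplacian algebras, with applications to invariant theory}, arXiv:2012.07914.

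\bibitem{Mezzadri} F. Mezzadri, \emph{How to generate random matrices from the classical compact groups}, Notices Amer. Math. Soc. 54 (2007), 592--604.

\bibitem{MVV} H. Z. Munthe-Kaas, O. Verdier, and G. Vilmart, \emph{A short proof of Isserlis' theorem}, arXiv:2503.01588.

\bibitem{Poonen} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. 160 (2004), 1099--1127.

\bibitem{Stolz} M. Stolz, \emph{On the Diaconis--Shahshahani method in random matrix theory}, J. Algebraic Combin. 22 (2005), 471--491.

\bibitem{Weyl} H. Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
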